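\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\swap}[2]{\xleftrightarrow{#1 \quad #2}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{A Short Proof of White's Conjecture for Paving Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05B35; Secondary: 13F65}

\begin{abstract}
Yu and Yuen proved White's conjecture for paving matroids: symmetric exchanges connect any two ordered tuples of bases with the same multi-set union. We give a short proof that relies only on the symmetric exchange property and basic facts about closure and circuits. The argument is greedy. Any element missing from the first basis can be brought into it by at most three exchanges, without dislodging an element that is already in place.
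\end{abstract}

\maketitle

\section{Introduction}

The bases of every matroid have the {\em symmetric exchange property} \cite{Brualdi}: if $A,B$ are bases and $a\in A\setminus B$, then for some $b\in B\setminus A$, the sets $A-a+b$ and $B-b+a$ are again bases. In a tuple of bases, replacing two entries $A,B$ by two such bases, in their respective positions, is a {\em symmetric exchange}. This operation preserves the multi-set union of the tuple, and White \cite{White} predicted that it has no other invariant.

\begin{conjecture} \label{conj:White}
If two ordered tuples $(B_1,\ldots,B_n)$ and $(B'_1,\ldots,B'_n)$ of bases of a matroid have the same multi-set union, then a sequence of symmetric exchanges takes the first to the second.
\end{conjecture}

We call $n$ the {\em degree}. Whenever a matroid satisfies the conjecture, its toric ideal is generated by the quadratic binomials that come from symmetric exchanges. Larson \cite{Larson} recently found a binary counterexample in degree 2, so the question is now which matroids satisfy the conjecture, and why.

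A matroid of rank $r$ is {\em paving} if it has no circuit with fewer than $r$ elements. Paving matroids lie between the sparse paving matroids, for which the conjecture was proved by Bonin \cite{Bonin}, and the split matroids, for which degree 2 was settled by B\'erczi and Schwarcz \cite{BS}. The two results closest to this paper are the following.

\begin{theorem} \cite{YY} \label{thm:YY}
Every paving matroid satisfies Conjecture~\ref{conj:White}.
\end{theorem}

\begin{theorem} \cite{Ercan,BZ} \label{thm:split}
Every split matroid satisfies Conjecture~\ref{conj:White}. Moreover, by \cite{BZ}, $r+3(n-2)(r+1)$ exchanges suffice in rank $r$ and degree $n\geq 2$.
\end{theorem}

Yu and Yuen \cite{YY}, building on Han, Micha\l ek, and Weigert \cite{HMW}, relax one hyperplane at a time and repair an exchange sequence of the relaxed matroid by an extensive case analysis. Ercan \cite[Section~5]{Ercan} and Bai and Zhang \cite{BZ} use the matroid union theorem to describe the bases that can occupy the first position. They then prove that these bases are connected by single-element changes, and lift each change to symmetric exchanges.

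Our contribution is a direct proof of Theorem~\ref{thm:YY}, in the following form.

\begin{theorem} \label{thm:main}
In a paving matroid of rank $r$, any two ordered $n$-tuples of bases with the same multi-set union are connected by at most $3r(n-1)$ symmetric exchanges.
\end{theorem}

The proof uses no relaxations, minors, or matroid union, and it does not assume the degree 2 case. What is new is the argument, as Theorem~\ref{thm:split} already gives a bound of the same order for a larger class.

\subsection{Overview of the Strategy}

As in \cite{Bonin,BZ}, we make the first bases agree and then induct on $n$. To bring an element $t\in B'_1\setminus B_1$ into $B_1$, we proceed as follows.

\begin{enumerate}
\item Choose $s\in B_1\setminus B'_1$ such that $B_1-s+t$ is a basis, and try to exchange $s$ with a copy of $t$ in another basis. The obstruction is a single hyperplane $H$.
\item By counting elements outside $H$, either $B_1\setminus B'_1$ contains one of them, or some third basis contains two.
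\item In either case, one exchange involving such an element removes the obstruction (Propositions~\ref{prop:two} and~\ref{prop:three}).
\end{enumerate}

Counting elements outside a hyperplane, and borrowing one from a basis that has two, are ideas from \cite{HMW} and \cite[Lemma~2.10]{YY}. Proposition~\ref{prop:three} plays the role of the lifting step in \cite[Section~5]{Ercan} and \cite[Section~4]{BZ}. The main saving comes from Proposition~\ref{prop:two}. Detours through an auxiliary element also occur in \cite[Proposition~3.1]{YY} and \cite[Lemma~5]{BZ}, where the element is found by analyzing a configuration of four flats. Our auxiliary element has to avoid only one hyperplane, so the symmetric exchange property supplies it.

\section{Background}

Our terminology follows \cite{Oxley}. Let $B$ be a basis of a matroid and let $b\in B$. Then $\cl(B-b)$ is a hyperplane not containing $b$, and $(B-b)\cup\{e\}$ is a basis exactly when $e\notin\cl(B-b)$. For $e\notin B$, this happens exactly when $b$ lies in the fundamental circuit $C(B,e)$. No hyperplane contains a basis. We use these facts without further comment.

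From now on, $M$ is a paving matroid of rank $r$, and all bases and hyperplanes are those of $M$. We need one standard observation (compare \cite[Propositions~2.6 and~2.7]{YY}).

\begin{proposition} \label{prop:paving}
Let $S$ be an $(r-1)$-element subset of a hyperplane $H$. Then no other hyperplane contains $S$, and $S+e$ is a basis for every $e\notin H$.
\end{proposition}

\begin{proof}
The set $S$ is too small to contain a circuit, so it is independent and has rank $r-1$. Hence every hyperplane containing $S$ equals $\cl(S)$, and both claims follow.
\end{proof}

\begin{definition} \label{def:blocked}
Let $X,Y$ be bases, $s\in X\setminus Y$, and $t\in Y\setminus X$. The exchange of $s$ and $t$ is {\em blocked by} the hyperplane $H=\cl(Y-t)$ if $X-s+t$ is a basis but $s\in H$.
\end{definition}

In this situation $Y-t+s$ is an $r$-element subset of $H$, and $Y\setminus H=\{t\}$.

\subsection{Notation}

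We adopt the notation of \cite{YY}. An expression such as $X-as+pt$ stands for $(X\setminus\{a,s\})\cup\{p,t\}$. An exchange sequence is displayed with one row per position, and $X\swap{a}{p}X'$ means that $a$ leaves and $p$ enters.

To check that distinct elements $a\in A$ and $b\in B$ can be exchanged, it is enough to check that the two resulting sets are bases. Their sizes then force $a\notin B$ and $b\notin A$.

\section{A Move in Degree 2}

We first bypass a blocked exchange using an element of $X$ itself.

\begin{proposition} \label{prop:two}
Suppose the exchange of $s\in X$ and $t\in Y$ is blocked by $H$, and let $a\in X\setminus H$. Then at most two symmetric exchanges turn $(X,Y)$ into a pair whose first basis contains $X-as+t$.
\end{proposition}

\begin{proof}
We have $a\neq s$ because $s\in H$, and $a\neq t$ because $t\notin X$. As $Y\setminus H=\{t\}$, it follows that $a\notin Y$. Let $H'=\cl(X-a)$.

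{\bf Case I}: $t\notin H'$. Both $X-a+t$ and $Y-t+a$ are bases, so we exchange $a$ and $t$.

{\bf Case II}: $t\in H'$. The symmetric exchange property gives $p\in Y\setminus X$ such that $X-a+p$ and $Y-p+a$ are bases. In particular $p\notin H'$, so $p\neq t$. Now perform
$$
\begin{array}{c c c c c}
X & \swap{a}{p} & X-a+p & \swap{s}{t} & (X-as+t)+p\\
Y & \swap{p}{a} & Y-p+a & \swap{t}{s} & (Y-pt+s)+a
\end{array}.
$$
The sets in parentheses are $(r-1)$-element subsets of $H'$ and $H$, respectively. Since $p\notin H'$ and $a\notin H$, the last column consists of bases by Proposition~\ref{prop:paving}.
\end{proof}

\section{A Move in Degree 3}

Next we bypass a blocked exchange with the help of a third basis.

\begin{proposition} \label{prop:three}
Suppose the exchange of $s\in X$ and $t\in Y$ is blocked by $H$, and let $Z$ be a basis with $|Z\setminus H|\geq 2$. Then two symmetric exchanges turn $(X,Y,Z)$ into a triple whose first basis is $X-s+t$.
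\end{proposition}

\begin{proof}
Choose $a\in Z\setminus H$ with $a\neq t$, so that $a\notin Y$. The hyperplane $H'=\cl(Z-a)$ contains a second element of $Z\setminus H$, hence $H'\neq H$. Put
$$P=C(Y,a)\setminus\{a,t\}.$$
Then $P\subseteq Y-t\subseteq H$, and $|P|\geq r-2$ because $M$ is paving.

{\bf Case I}: there is an element $p\in P\setminus H'$. Perform
$$
\begin{array}{c c c c c}
X &             & X     & \swap{s}{t} & X-s+t\\
Y & \swap{p}{a} & Y-p+a & \swap{t}{s} & (Y-pt+s)+a\\
Z & \swap{a}{p} & Z-a+p &             & Z-a+p
\end{array}.
$$
The middle column consists of bases since $p\in C(Y,a)$ and $p\notin H'$. The set in parentheses is an $(r-1)$-element subset of $H$, so adding $a$ to it gives a basis by Proposition~\ref{prop:paving}.

{\bf Case II}: $P\subseteq H'$. Then $t\notin H'$, since otherwise $a\in\cl(P+t)\subseteq H'$. Also $s\notin H'$: otherwise $P+s$, which has at least $r-1$ elements as $s\notin Y$, would lie in both $H$ and $H'$, contrary to Proposition~\ref{prop:paving}. Perform
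$$
\begin{array}{c c c c c}
X &             & X     & \swap{s}{t} & X-s+t\\
Y & \swap{t}{a} & Y-t+a &             & Y-t+a\\
Z & \swap{a}{t} & Z-a+t & \swap{t}{s} & Z-a+s
\end{array}.
$$
All of these sets are bases, because $a\notin H$ and $s,t\notin H'$.
\end{proof}

\section{Arbitrary Degree}

It remains to see that one of the two moves is always available when it is needed.

\begin{proposition} \label{prop:insert}
Let $(B_1,\ldots,B_n)$ and $(B'_1,\ldots,B'_n)$ be tuples of bases with the same multi-set union, and let $t\in B'_1\setminus B_1$. Then at most three symmetric exchanges turn $(B_1,\ldots,B_n)$ into a tuple whose first basis contains $(B_1\cap B'_1)+t$.
\end{proposition}

\begin{proof}
By the symmetric exchange property, there is $s\in B_1\setminus B'_1$ such that $B_1-s+t$ is a basis. Since the multi-set unions agree, at least one of $B_2,\ldots,B_n$ contains $t$, and at least one of them omits $s$. Say $t\in B_2$. If $s\in B_2$, choose $k\geq 3$ with $s\notin B_k$, and use the symmetric exchange property to move $s$ from $B_2$ to $B_k$. Thus, at the cost of at most one exchange, which does not affect $B_1$, we have $t\in B_2$ and $s\notin B_2$.

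Let $H=\cl(B_2-t)$. If $s\notin H$, we finish by exchanging $s\in B_1$ with $t\in B_2$. Otherwise this exchange is blocked by $H$.

{\bf Case I}: $|B_j\setminus H|\geq 2$ for some $j\geq 3$. Apply Proposition~\ref{prop:three} to $(B_1,B_2,B_j)$. The first basis becomes $B_1-s+t$, which contains $(B_1\cap B'_1)+t$.

{\bf Case II}: there is no such $j$. Then $|B_j\setminus H|\leq 1\leq|B'_j\setminus H|$ for every $j\geq 2$. Counted with multiplicity, the two tuples have equally many elements outside $H$, so
$$|B_1\setminus H|\geq|B'_1\setminus H|.$$
The element $t$ lies in $B'_1\setminus H$ but not in $B_1$, so some $a\in B_1\setminus H$ is not in $B'_1$. Apply Proposition~\ref{prop:two} to $(B_1,B_2)$ and $a$. The new first basis contains $B_1-as+t$, which contains $(B_1\cap B'_1)+t$ because $a,s\notin B'_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We induct on $n$, the case $n=1$ being trivial. Each application of Proposition~\ref{prop:insert} enlarges $B_1\cap B'_1$, so after at most $3r$ exchanges the first basis equals $B'_1$. The other $n-1$ bases then have the same multi-set union as $(B'_2,\ldots,B'_n)$. By induction, at most $3r(n-2)$ further exchanges take them to that tuple.
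\end{proof}

\section{Open Problems}

Proposition~\ref{prop:insert} says more than Theorem~\ref{thm:YY}: a prescribed element can be put in place by a bounded number of exchanges, with no earlier progress undone. By Larson's example, this fails for general matroids, whatever constant replaces three. Which other classes have such an insertion property? In particular, can analogues of Propositions~\ref{prop:two} and~\ref{prop:three} give an equally short proof for split matroids?

We have not tried to optimize the length of the exchange sequence. In degree 2, $r$ exchanges suffice by \cite{BS}, which suggests asking whether $r(n-1)$ exchanges always suffice for paving matroids.

\end{document}
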